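# Scaling limits of the supercritical series-parallel graph and of other graphs grown by edge substitution

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, throughout its supercritical phase, the random series-parallel graph of Hambly and Jordan has an almost sure scaling limit in the Gromov–Hausdorff–Prokhorov topology, for the graph distance and for the effective resistance. In particular, the distance and the resistance between its poles are both of the form $(W+o(1))\lambda^n$, with $\lambda$ deterministic and $W$ positive and random. The result extends to a class of random substitution rules, and to versions of Rémy's algorithm that create cycles through the substituted edge.

The proof adapts Sénizergues' method for graphs glued along a tree, which combines the convergence of each block with a non-explosion condition. Our blocks are attached at two points, so their lengths obey a non-linear recursion. We show that this recursion forgets its initial condition exponentially fast, up to a scalar factor.

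## 1 Introduction

We first state our result for the series-parallel graph. The general class of models comes in Section 1.2.

### 1.1 The random series-parallel graph

Fix $p\in(0,1)$. Let $G_0$ be a single edge, whose ends are called the *poles*. To obtain $G_{n+1}$, replace each edge of $G_n$, independently, by two edges in series with probability $p$ and by two edges in parallel otherwise.

Hambly and Jordan [9] introduced this model and found a phase transition at $p=1/2$. For $p>1/2$, the distance and the effective resistance between the poles grow exponentially fast. This leaves the problem of their exact order of growth, of their convergence after normalisation, and of the existence of a limiting space. We settle it for every $p>1/2$.

Let $\mu_n$ be the probability measure on the vertices of $G_n$ proportional to the degree. We abbreviate Gromov–Hausdorff–Prokhorov to GHP.

**Theorem 1.** *Let $1/2<p<1$. Let $d_n$ be either the graph distance or the effective resistance on $G_n$, and let $D_n$ be its value between the poles. There is a constant $\lambda\in(2p,1+p]$, depending on $p$ and on the choice of metric, such that the following hold.*

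1. *$\lambda^{-n}D_n$ converges almost surely, and in $L^q$ for all $q<\infty$, to a non-constant random variable $W\in(0,\infty)$.*
2. *$(G_n,\lambda^{-n}d_n,\mu_n)$ converges almost surely in the GHP topology to a compact measured metric space $(\mathcal G,d,\mu)$.*
3. *Almost surely, $\mathcal G$ has Hausdorff dimension $\log 2/\log\lambda$.*

By duality we also obtain the almost sure asymptotics of the resistance between the poles for $p<1/2$.

**Description of the limit.** Let $W_1,W_2$ be independent copies of $W$. Then

$$
\lambda W\overset{(d)}{=}\begin{cases}W_1+W_2&\text{with probability }p,\\ \psi(W_1,W_2)&\text{with probability }1-p,\end{cases}\tag{1}
$$

where $\psi(x,y)=\min(x,y)$ for the distance and $\psi(x,y)=xy/(x+y)$ for the resistance. Among non-zero, non-negative, square-integrable solutions, this equation determines $\lambda$, and it determines the law of $W$ up to a scalar. We do not obtain a closed formula for $\lambda$.

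Each edge $u$ of $G_k$ generates its own copy $W_u$ of $W$. Give it the length, or resistance, $\lambda^{-k}W_u$. The resulting metrics on the vertices of $G_0,G_1,\dots$ extend one another, and $\mathcal G$ is the completion of their union.

### 1.2 Blocks attached at two points

A *network* is a finite connected loopless multigraph with an ordered pair of distinct poles, and with numbered and oriented edges. We write $|g|$ for the number of edges of a network $g$. To *substitute* $g$ for an edge, delete that edge and identify its tail and head with the poles of $g$. An edge is a *bridge* if its deletion separates the poles, and a *shortcut* if it joins the poles.

Let $\mathsf G$ be a random network and put $N=|\mathsf G|$. Let $\mathsf m,\mathsf b,\mathsf s$ be its expected numbers of edges, bridges and shortcuts. Let $\phi(z)$ be the probability that its poles are joined by an open path when its edges are open independently with probability $z$. Our assumption is

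$$
N\text{ has moments of all orders},\qquad 0<\mathsf s<1<\mathsf b,\qquad \phi(z)<z\ \text{ for all }z\in(0,1).\tag{H}
$$

Starting from one edge, build $G_{n+1}$ by substituting independent copies of $\mathsf G$ for all the edges of $G_n$.

**Theorem 2.** *Under (H), the conclusions of Theorem 1 hold for this sequence, with $\lambda\in[\mathsf b,\mathsf m]$ and Hausdorff dimension $\log\mathsf m/\log\lambda$.*

**Reduction to one block.** The descendants of an edge form a *block*, and the blocks are indexed by a subtree of the Ulam tree. Sénizergues [18] showed that a space glued from blocks along a tree converges as soon as each block converges and the sizes of the blocks are *non-explosive* along ancestral lines. We use the same principle. It remains valid when every block is attached at its two poles (Theorem 3).

**Convergence of one block.** In [18], the convergence of a block comes from urn models. Here the optimal route through a block changes as the block grows, and no such linear structure is available.

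We differentiate the distance between the poles with respect to the weights of the edges. Given the weights, the derivative obeys a linear recursion with non-negative coefficients. We show that, in the right norm, a centred derivative never increases, and that it decreases when two bridges carry derivatives of opposite signs. This gives exponential loss of memory (Proposition 7), from which both the normalisation and the limit follow.

### 1.3 Scope of the results and earlier work

**The series-parallel graph.**

- The closest earlier work is that of Chen, Derrida, Duquesne and Shi [4]. For the graph distance they study $\alpha(p)=\lim\frac1n\log\mathbb E D_n$, and prove that $\alpha(1/2+\varepsilon)\sim\sqrt{\zeta(2)\varepsilon}$ as $\varepsilon\downarrow0$. For this metric our constant is $\lambda=e^{\alpha(p)}$.
- To our knowledge, earlier results in the supercritical phase describe $D_n$ only on the logarithmic scale. Theorem 1 replaces the factor $e^{o(n)}$ by an almost sure limit, and treats all distances at once.
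- The critical case behaves differently and is not considered here. See Auffinger and Cable [3], Chen, Duquesne and Shi [5], and Morfe [17].

**Other models.**

- Substituting one uniformly chosen edge at a time gives a version of Rémy's algorithm. In the generalisation of [18], each new graph is attached at a single vertex. Theorem 10 allows it to be attached at two. This covers the series-parallel growth model of Mahmoud [16], whose degrees and random paths were studied by Kuba and Panholzer [13].
- Limits have been constructed for other hierarchical models. Hambly and Kumagai [10] treat the critical percolation cluster of the diamond lattice. Khristoforov, Kleptsyn and Triestino [11] treat multiplicative cascades on a fixed hierarchical graph.
- An almost sure limit with a non-explicit exponent, for another non-linear recursion, is proved in [1] for increasing subsequences of Brownian separable permutons.

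In the terminology of [2], our results show that the solution of (1) is endogenous. The use of two norms in Section 4 follows the classical Doeblin–Fortet and Harris arguments, in the spirit of [8].

### 1.4 Plan of the paper

Section 2 contains the deterministic gluing theorem. Section 3 gives a priori estimates on the distance between the poles and on the influence of an edge. Section 4 proves the convergence of one block. Section 5 applies these results to the models above.

## 2 Gluing blocks along a sequence of networks

This section is deterministic. We first put the two metrics in a common form.

### 2.1 Distances and flows

Fix $r\in\{1,2\}$. For a network $g$ with edge weights $x_e\ge0$, define

$$
d_{g,x}(y,z)=\min_\theta\sum_e x_e|\theta_e|^r,
$$

where $\theta$ ranges over the unit flows from $y$ to $z$. Removing cycles from a flow shows that the minimum is attained with all $|\theta_e|\le1$. For positive weights $d_{g,x}$ is a metric: the weighted graph distance if $r=1$, and the effective resistance if $r=2$ (see [15, Chapter 2]).

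Let $f_g(x)$ be its value between the poles. The function $f_g$ is non-decreasing, concave, homogeneous of degree one, and $1$-Lipschitz for the $\ell^1$ norm. It is at least the total weight of the bridges. We also use the following consequences of the definition.

- **Paths.** $d_{g,x}(y,z)$ is at most the weight of any path from $y$ to $z$, and at most the distance computed in any connected subgraph containing $y$ and $z$.
- **Cuts.** If $k$ edges of weight at least $a$ separate $y$ from $z$, then a flow of value $v>0$ from $y$ to $z$ costs at least $av^r/k$. In particular $d_{g,x}(y,z)\ge a/k$.
- **Substitution.** Substituting a weighted network $(g',x')$ for an edge of weight $f_{g'}(x')$ preserves the distances between the old vertices.

Unless weights are specified, they all equal $1$.

### 2.2 The gluing theorem

**Blocks.** Let $\mathbb U=\bigcup_{k\ge0}\mathbb N^k$ be the Ulam tree, with its prefix order $\preceq$. Let $(g_u)_{u\in\mathbb U}$ be networks and put $N_u=|g_u|$. Let $\mathcal T\subset\mathbb U$ be the tree in which $u$ has children $u1,\dots,uN_u$, and let $\mathcal T_k$ be its $k$-th generation.

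Define networks $G_k$ with edge sets $\mathcal T_k$ as follows: $G_0$ is one edge, and $G_{k+1}$ is obtained by substituting $g_u$ for each $u\in\mathcal T_k$. Let $V_k$ be the vertex set of $G_k$, and let $u^-$ be the tail of the edge $u$.

Time $t$ ranges over either the non-negative integers or $[0,\infty)$. For $u\in\mathcal T$ and $t\ge|u|$, we are given a network $\Gamma_t(u)$, the *block* of $u$, such that:

- $\Gamma_{|u|}(u)$ is one edge, and $|\Gamma_t(u)|\le N_u$ for $t<|u|+1$;
- for $t\ge|u|+1$, the block $\Gamma_t(u)$ is obtained from $g_u$ by substituting the blocks $\Gamma_t(ui)$ for its edges.

Write $\Gamma_t=\Gamma_t(\emptyset)$, so that $\Gamma_k=G_k$. Let $d_t$ and $\mu_t$ be the metric and the normalised degree measure of $\Gamma_t$. Put $D_t(u)=f_{\Gamma_t(u)}(\mathbf 1)$.

**Non-explosion.** Fix $\lambda>1$ and set

$$
\ell(u)=\lambda^{-|u|}N_u+\sum_{i=1}^{N_u}\ \sup_{t\ge|u|+1}\lambda^{-t}D_t(ui),\qquad
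\delta_k=\sup_{w\in\mathcal T}\ \sum_{v\preceq w,\ |v|\ge k}\ell(v).
$$

We call $\ell$ *non-explosive* if $\delta_k\to0$. Since $\mathcal T$ is locally finite, this is the condition of [18].

**Theorem 3.** *Suppose that $\ell$ is non-explosive and that, for all $u\in\mathcal T$,*

$$
\lambda^{-t}D_t(u)\to L_u\in(0,\infty),\qquad |\Gamma_t(u)|/|\Gamma_t|\to M_u\qquad\text{as }t\to\infty.
$$

*Then the metrics $d_{G_k,(L_u)}$ are the restrictions of one metric $d$ on $\bigcup_kV_k$. Its completion $\mathcal G$ is compact. There is a probability measure $\mu$ on $\mathcal G$ such that $(\Gamma_t,\lambda^{-t}d_t,\mu_t)\to(\mathcal G,d,\mu)$ in the GHP topology, pointed at the first pole.*

*Proof.* By substitution and continuity in the weights, $\lambda^{-t}d_t$ converges on $V_k$ to $d_{G_k,(L_u)}$. These metrics are therefore consistent.

Let $R_t(u)$ be $\lambda^{-t}$ times the largest distance from $u^-$ to a vertex of $\Gamma_t(u)$, computed in that block. The path bound gives $R_t(u)\le\ell(u)$ if $t<|u|+1$. Otherwise, substitution and the triangle inequality give
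$$R_t(u)\le\ell(u)+\max_iR_t(ui).$$
Hence $R_t(u)\le\delta_{|u|}$ for all $t$.

Let $K_u\subset\mathcal G$ be the closure of the set of vertices of the blocks $\Gamma_n(u)$, for integers $n\ge|u|$. It lies within distance $\delta_{|u|}$ of $u^-$. For each $k$, the finitely many sets $(K_u)_{u\in\mathcal T_k}$ cover $\mathcal G$. Thus $\mathcal G$ is compact.

Along an infinite ray of $\mathcal T$, the sets $K_u$ decrease to a point. This defines a continuous map $\iota$ from rays to $\mathcal G$. Since $M_u=\sum_iM_{ui}$, there is a probability measure $\nu$ on rays giving mass $M_u$ to those through $u$. Put $\mu=\iota_*\nu$.

Move the mass of each block of generation $k$ to its first pole. This shows that $(\Gamma_t,\lambda^{-t}d_t,\mu_t)$ is within GHP distance $\delta_k$ of $(V_k,\lambda^{-t}d_t)$ with masses $|\Gamma_t(u)|/|\Gamma_t|$ at the points $u^-$. Likewise, $(\mathcal G,d,\mu)$ is within $\delta_k$ of $(V_k,d)$ with masses $M_u$. For fixed $k$, the first finite space converges to the second. Letting $k\to\infty$ concludes the proof. ∎

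## 3 A priori estimates

From now on the networks $g_u=\mathsf G_u$ are independent copies of $\mathsf G$, and (H) holds. There are countably many networks, so the law of $\mathsf G$ is discrete.

For $K\ge1$, let $\mathcal W_K$ be the convex set of random variables $\omega\ge0$ with $0<\|\omega\|_2\le K\,\mathbb E\omega<\infty$. Write $F_n=f_{G_n}$. Give the edges of $G_n$ independent weights distributed as some $\omega\in\mathcal W_K$, and set

$$
X_n=F_n\big((\omega_u)_{u\in\mathcal T_n}\big),\qquad a_n=\mathbb EX_n,\qquad Y_n=X_n/a_n.
$$

By substitution, $X_{n+j}$ has the law of $F_j$ evaluated at independent copies of $X_n$. In particular,

$$
\mathsf b\,a_n\le a_{n+1}\le\mathsf m\,a_n.\tag{2}
$$

In Sections 3 and 4.1, constants and the thresholds implicit in "for large $n$" may depend on the law of $\mathsf G$, on $r$ and on $K$. They are uniform over $\omega\in\mathcal W_K$.

### 3.1 Moments and tails

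**Lemma 4.** *We have $\sup_n\mathbb EY_n^2\le C$. If $\omega$ has moments of all orders, then $\sup_n\mathbb EY_n^q<\infty$ for all $q$.*

*Proof.* Let $x_{(2)}$ be the second largest weight in a network $g$, with $x_{(2)}=0$ if $|g|=1$. An edge of largest weight either is a bridge or is avoided by some path between the poles. Hence

$$
f_g(x)\le\max_{e\text{ bridge}}x_e+|g|\,x_{(2)},
$$

where an empty maximum is $0$.

We have $x_{(2)}^q\le\sum_{e<e'}(x_ex_{e'})^{q/2}$. Since $\mathsf b>1$, we also have $(A+B)^q\le\sqrt{\mathsf b}\,A^q+C_qB^q$ for $A,B\ge0$. With (2), this gives

$$
\mathbb EY_{n+1}^q\le\mathsf b^{3/2-q}\,\mathbb EY_n^q+C_q\,\mathbb E[N^{q+2}]\,\big(\mathbb EY_n^{q/2}\big)^2.
$$

As $\mathbb EY_n=1$, the claims follow by induction over $q=2,4,8,\dots$ ∎

**Lemma 5.** *The following hold.*

1. *For every $\eta>0$ there is $\varepsilon>0$ such that $\mathbb P(Y_n\le\varepsilon)\le\eta$ for large $n$.*
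2. *For every $\varepsilon>0$ there is $c>0$ such that $\mathbb E[Y_n;Y_n\le\varepsilon]\ge c$ for large $n$.*
3. *For every $L$ there is $c>0$ such that $\mathbb P(Y_n\ge L)\ge c$ for large $n$.*

*Proof.* By Lemma 4 and the Paley–Zygmund inequality, $\mathbb P(Y_n\ge1/2)\ge c_0>0$ for all $n$. In each part we realise $X_{n+j}$ by placing independent copies of $X_n$ on the edges of $G_j$.

(1) Call an edge open if its weight is less than $a_n/2$. The poles are joined by an open path with probability at most $\phi^{\circ j}(1-c_0)$. By (H), this is at most $\eta/2$ for some $j$. Choose $k$ with $\mathbb P(|G_j|>k)\le\eta/2$. Outside these two events, the cut bound gives $X_{n+j}\ge a_n/(2k)$. Hence $Y_{n+j}\ge1/(2k\mathsf m^j)$.

(2) Choose $j$ with $2\mathsf b^{-j}\le\varepsilon$. Since $\mathsf s>0$, the network $G_j$ has a shortcut with positive probability. That edge has weight at most $2a_n$ with probability at least $1/2$, and then $Y_{n+j}\le\varepsilon$. So $\mathbb P(Y_n\le\varepsilon)\ge c'>0$ for large $n$. Now apply part 1 with $\eta=c'/2$.

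(3) Put $\bar f=\mathbb Ef_{\mathsf G}(\mathbf 1)\ge\mathsf b>1$. Jensen's inequality gives $a_{n+1}\le\bar fa_n$. A network with a shortcut has $f_g(\mathbf 1)\le1$, so some network $g$ of positive probability has $\sigma:=f_g(\mathbf 1)>\bar f$.

With probability bounded below in terms of $j$, all the substitutions forming $G_j$ use this $g$, and all the weights are at least $a_n/2$. Then $Y_{n+j}\ge\frac12(\sigma/\bar f)^j$, which exceeds $L$ for a suitable $j$. ∎

### 3.2 The influence of an edge

**Optimal flows.** In every weighted network, select an optimal unit flow between the poles with all $|\theta_e|\le1$. Taking the one of least Euclidean norm makes this choice measurable.

Given weights $x$ on $G_j$, weight each edge of an earlier generation by the distance between the poles of its block. This selects a flow in each $\mathsf G_v$ with $|v|<j$. Multiplying these flows along ancestral lines gives an optimal unit flow $\theta$ in $G_j$. Put $C_u(x)=|\theta_u|^r$ for $u\in\mathcal T_j$. For all weights $x,x'$,

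$$
0\le C_u(x)\le1,\qquad F_j(x)=\sum_uC_u(x)x_u,\qquad F_j(x')\le\sum_uC_u(x)x'_u.\tag{3}
$$

Also $C_u=1$ if $u$ is a bridge. If $x$ and $x'$ differ only at $u$, then (3) gives $(C_u(x)-C_u(x'))(x_u-x'_u)\le0$. Thus $C_u(x)$ is non-increasing in $x_u$.

**The influence function.** Let $w=(w_u)_{u\in\mathcal T_j}$ be independent copies of $X_n$, independent of $G_j$. Let $w^{u,y}$ be $w$ with the coordinate $u$ replaced by $a_ny$. For bounded measurable $\varphi$, define

$$
P_{n,j}\varphi(y)=\frac{a_n}{a_{n+j}}\,\mathbb E\sum_{u\in\mathcal T_j}C_u(w^{u,y})\,\varphi\!\left(\frac{F_j(w^{u,y})}{a_{n+j}}\right).
$$

The product form of $C_u$ and the independence of the blocks give $P_{n,j+k}=P_{n,j}P_{n+j,k}$.

Suppose that $(Y^u,U^u)$ are independent copies of a pair $(Y_n,U)$ with $U$ integrable, and that $w_u=a_nY^u$. Conditioning on the pair attached to $u$ gives

$$
\mathbb E\big[U\,P_{n,j}\varphi(Y_n)\big]=\frac{a_n}{a_{n+j}}\,\mathbb E\left[\varphi\!\left(\frac{F_j(w)}{a_{n+j}}\right)\sum_{u\in\mathcal T_j}C_u(w)U^u\right].\tag{4}
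$$

Fix an integer horizon $M$, and put $h_n=P_{n,M-n}1$ for $0\le n\le M$. Each $h_n$ is non-increasing. Moreover,

$$
h_M=1,\qquad h_n=P_{n,j}h_{n+j},\qquad \mathbb E[Y_nh_n(Y_n)]=1,\tag{5}
$$

where the last identity follows from (3) and (4). The next lemma says that the influence of a block stays of constant order, however far the block is from the top of the hierarchy.

**Lemma 6.** *The following hold, with constants and thresholds independent of $M$.*

1. *There is $H\ge1$ such that $h_n(0)\le H$ for all $n\le M$.*
2. *For every $L>0$ there is $c(L)>0$ such that $h_n(L)\ge c(L)$ for large $n\le M$.*

*Proof.* (1) We use (5) with $j=1$. If $u$ is not a shortcut, the other edges separate the poles. By the cut bound and (2), the inequality $F_1(w^{u,0})<\varepsilon a_{n+1}$ then forces one of them to have weight less than $N\mathsf m\varepsilon a_n$. Hence

$$
\mathbb E\,\#\{u:F_1(w^{u,0})<\varepsilon a_{n+1}\}\le\mathsf s+\sum_kk^2\,\mathbb P(N=k)\,\mathbb P(Y_n<k\mathsf m\varepsilon).
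$$

Since $\mathsf s<1$ and $\mathbb EN^2<\infty$, Lemma 5(1) allows us to fix $\varepsilon>0$ so that this is at most $1$ for large $n$. For such $n<M$,

$$
h_n(0)\le\mathsf b^{-1}\big(h_{n+1}(0)+\mathsf m\,h_{n+1}(\varepsilon)\big).
$$

By (5) and monotonicity, $h_{n+1}(\varepsilon)\,\mathbb E[Y_{n+1};Y_{n+1}\le\varepsilon]\le1$. So $h_{n+1}(\varepsilon)\le C$ by Lemma 5(2). As $\mathsf b>1$, backward induction from $h_M=1$ bounds $h_n(0)$ for large $n$. The boundedly many remaining indices are covered by $h_n(0)\le\mathsf m\,h_{n+1}(0)$.

(2) Put $\varepsilon=1/(2H)$. By (5) we have $1\le\varepsilon H+h_n(\varepsilon)$, so $h_n(\varepsilon)\ge1/2$ for all $n\le M$.

Choose $j_0\ge1$ with $L\mathsf b^{-j_0}\le\varepsilon$. For $n<M$, put $j=\min(j_0,M-n)$. Fix a value $g$ of $G_j$ that has positive probability and contains a shortcut, and let $k=|g|$. Consider the event that $G_j=g$ and that all edges other than this shortcut $u$ have weight at least $5kLa_n$. By Lemma 5(3), its probability is bounded below for large $n$.

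On this event $F_j(w^{u,L})\le La_n$. If the optimal flow sent less than $1/2$ through $u$, the other edges would carry a flow of value at least $1/2$. That flow would cost at least $5La_n/4$, which is impossible. Therefore $C_u(w^{u,L})\ge1/4$.

Moreover $h_{n+j}(F_j(w^{u,L})/a_{n+j})\ge1/2$, because either the argument is at most $\varepsilon$ or $n+j=M$. The claim follows from $h_n=P_{n,j}h_{n+j}$ and $a_n/a_{n+j}\ge\mathsf m^{-j_0}$. ∎

## 4 Convergence of one block

### 4.1 Loss of memory

Let $(\omega^0,\omega^1)$ be a pair of variables in $\mathcal W_K$, with any joint law, and put

$$
\Delta(\omega^0,\omega^1)=\frac{\|\omega^1-\omega^0\|_2}{\min(\mathbb E\omega^0,\mathbb E\omega^1)}.
$$

Place independent copies of the pair on the edges of the same network $G_M$. Let $X_M^0$ and $X_M^1$ be the two resulting distances between the poles.

**Proposition 7.** *There are $C<\infty$ and $\varrho<1$ such that, for all $M$,*

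$$
\mathbb E\left|\frac{X_M^1}{\mathbb EX_M^1}-\frac{X_M^0}{\mathbb EX_M^0}\right|\le C\varrho^M\Delta(\omega^0,\omega^1),\qquad
\left|\log\frac{\mathbb EX_M^1}{\mathbb EX_M^0}\right|\le C\Delta(\omega^0,\omega^1).
$$

We first prove an infinitesimal version. Let $(\omega,\zeta)$ be a pair with $\omega\in\mathcal W_K$ and $\zeta\in L^2$. Place independent copies of it on the edges of $G_n$, and set

$$
Z_n=\frac1{a_n}\sum_{u\in\mathcal T_n}C_u\big((\omega_v)_{v\in\mathcal T_n}\big)\,\zeta_u.
$$

**Lemma 8.** *There are $C<\infty$ and $\varrho<1$ such that, for every $M$ with $\mathbb EZ_M=0$,*
$$\mathbb E|Z_M|\le C\varrho^M\|\zeta\|_2/\mathbb E\omega.$$

*Proof.* Take independent copies $(Y^u,Z^u)$ of $(Y_n,Z_n)$ and put $w_u=a_nY^u$. By the product form of $C_u$, we can realise $(Y_{n+j},Z_{n+j})$ as

$$
Y_{n+j}=\frac{F_j(w)}{a_{n+j}},\qquad Z_{n+j}=\frac{a_n}{a_{n+j}}\sum_{u\in\mathcal T_j}C_u(w)Z^u.\tag{6}
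$$

We use the functions $h_n$ with horizon $M$, and define

$$
\Psi_n=\mathbb E\big[h_n(Y_n)|Z_n|\big].
$$

Thus $\Psi_M=\mathbb E|Z_M|$. By (4), (5) and (6),

$$
\mathbb E[h_n(Y_n)Z_n]=\mathbb EZ_M=0\tag{7}
$$

and

$$
\Psi_n-\Psi_{n+1}=\frac{a_n}{a_{n+1}}\,\mathbb E\left[h_{n+1}(Y_{n+1})\left(\sum_{u\in\mathcal T_1}C_u|Z^u|-\Big|\sum_{u\in\mathcal T_1}C_uZ^u\Big|\right)\right]\ge0.\tag{8}
$$

*Step 1: control of the $L^2$ norm.* Expand the square in (6). In the diagonal terms, use $C_u(w)^2\le C_u(w^{u,0})$, whose right-hand side does not depend on the pair attached to $u$. In the other terms, use $C_u\le1$. Lemma 6(1), with horizon $n+j$, gives $P_{n,j}1(0)\le H$. Hence

$$
\|Z_{n+j}\|_2^2\le H\mathsf b^{-j}\|Z_n\|_2^2+\mathbb E\big[|G_j|^2\big]\,\|Z_n\|_1^2.
$$

Fix $j$ with $H\mathsf b^{-j}\le1/16$, and put $L=16\,\mathbb E[|G_j|^2]$. Split according to whether $Y_n\le L$. Lemma 6(2) and the bound $\mathbb P(Y_n>L)\le1/L$ give

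$$
\|Z_n\|_1\le\Psi_n/c(L)+L^{-1/2}\|Z_n\|_2.
$$

So there is a constant $B\ge1$ such that, for large $n\le M-j$,

$$
\|Z_{n+j}\|_2\le\tfrac12\|Z_n\|_2+B\Psi_n.\tag{9}
$$

*Step 2: cancellation on two bridges.* We claim that there is $\kappa\in(0,1)$ such that, for large $n<M$,

$$
\|Z_n\|_2\le4B\Psi_n\quad\Longrightarrow\quad\Psi_{n+1}\le(1-\kappa)\Psi_n.\tag{10}
$$

We may assume $\Psi_n>0$. By (7) and $h_n\le H$, the positive and negative parts of $Z_n$ both have mean at least $\Psi_n/(2H)$. The Paley–Zygmund inequality gives, for each sign,

$$
\mathbb P\left(\pm Z_n\ge\frac{\Psi_n}{4H}\right)\ge\frac1{256H^2B^2}=:2\delta.
$$

By Markov's inequality, each of these events still has probability at least $\delta$ after intersection with $\{Y_n\le1/\delta\}$.

Since $\mathsf b>1$, some network $g$ of positive probability has two bridges $e,e'$. Put $k=|g|$. With probability at least $\mathbb P(\mathsf G=g)\delta^k$, we have

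$$
G_1=g,\qquad Z^e\ge\frac{\Psi_n}{4H},\qquad Z^{e'}\le-\frac{\Psi_n}{4H},\qquad Y^u\le\frac1\delta\ \text{ for all }u\in\mathcal T_1.
$$

On this event $Y_{n+1}\le k/\delta$. Since $C_e=C_{e'}=1$, the difference of sums in (8) is at least $\Psi_n/(2H)$. Therefore

$$
\Psi_n-\Psi_{n+1}\ge\frac{\mathbb P(\mathsf G=g)\,\delta^k\,c(k/\delta)}{2H\mathsf m}\,\Psi_n,
$$

which proves (10).

*Step 3: combining the two norms.* Put $\eta=\kappa/(2B)$ and $\Phi_n=\Psi_n+\eta\|Z_n\|_2$. Let $n_0$ be a threshold beyond which (9) and (10) hold, and let $n_0\le n\le M-j$.

If $\|Z_n\|_2\le4B\Psi_n$, then (8), (9) and (10) give $\Phi_{n+j}\le(1-\kappa/2)\Phi_n$.

Otherwise, (8) and (9) give $\Phi_{n+j}\le\Phi_n-\frac\eta4\|Z_n\|_2$, while $\Phi_n\le(\eta+\frac1{4B})\|Z_n\|_2$.

In both cases $\Phi_{n+j}\le(1-c)\Phi_n$ for a constant $c>0$. For $n\le n_0$, the bound $C_u\le1$ gives $\|Z_n\|_2\le C\|\zeta\|_2/\mathbb E\omega$, and we always have $\Psi_n\le H\|Z_n\|_2$. Iterating, and using (8) for the last steps, proves the lemma. ∎

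*Proof of Proposition 7.* For $t\in[0,1]$, let $\omega^t=(1-t)\omega^0+t\omega^1\in\mathcal W_K$, and define $X_M^t$ and $a_M^t$ accordingly. The function $t\mapsto X_M^t$ is Lipschitz. By (3), wherever it is differentiable its derivative is

$$
\dot X^t=\sum_{u\in\mathcal T_M}C_u(\omega^t)(\omega_u^1-\omega_u^0).
$$

By Fubini's theorem, $\log a_M^t$ has derivative $\gamma_t=\mathbb E\dot X^t/a_M^t$ almost everywhere. Identity (4) with $n=0$ and $j=M$, together with Lemma 6(1), gives $|\gamma_t|\le H\Delta$. This proves the second bound.

For almost every $t$, the derivative of $X_M^t/a_M^t$ equals $(\dot X^t-\gamma_tX_M^t)/a_M^t$. By (3), this is the variable $Z_M$ associated with

$$
\omega=\omega^t,\qquad \zeta=\omega^1-\omega^0-\gamma_t\omega^t.
$$

It is centred, and $\|\zeta\|_2/\mathbb E\omega\le(1+HK)\Delta$. Apply Lemma 8 and integrate over $t$. ∎

### 4.2 The limit of the distance between the poles

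**Theorem 9.** *Assume (H). There are a constant $\lambda\in[\mathsf b,\mathsf m]$, a random variable $W$, and numbers $\Lambda(\omega)\in(0,\infty)$ depending only on the law of $\omega\in\bigcup_K\mathcal W_K$, with $\Lambda(1)=1$, such that the following hold.*

1. *For every such $\omega$, we have $\lambda^{-n}X_n\to\Lambda(\omega)W$ almost surely and in $L^1$. The weights used for different $n$ may be coupled in any way.*
2. *If $\omega$ has moments of all orders, so does $\sup_n\lambda^{-n}X_n$.*
3. *$W$ is almost surely positive, and its law has unbounded support.*
4. *For $\omega^0,\omega^1\in\mathcal W_K$, we have $|\log\Lambda(\omega^1)-\log\Lambda(\omega^0)|\le C_K\Delta(\omega^0,\omega^1)$.*

*Proof.* On the edges $u$ of $G_n$, take $\omega_u^0=1$ and $\omega_u^1=f_{\mathsf G_u}(\mathbf 1)$. The corresponding distances are $D_n$ and $D_{n+1}$. By Proposition 7, the increments of $D_n/\mathbb ED_n$ are exponentially small in $L^1$. This sequence therefore has a limit $\overline W$, with mean $1$.

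For a general $\omega$, apply Proposition 7 to the pair $(1,\omega)$. This gives $C<\infty$ and $\varrho<1$ such that

$$
\mathbb E|Y_n-\overline W|\le C\varrho^n.\tag{11}
$$

The bound is summable, so $Y_n\to\overline W$ almost surely.

Let $\lambda=\mathbb Ef_{\mathsf G}(\overline W_1,\dots,\overline W_N)$, where the $\overline W_i$ are independent copies of $\overline W$, independent of $\mathsf G$. The ratio $a_{n+1}/a_n$ is given by the same expression with copies of $Y_n$. Since $f_{\mathsf G}$ is $1$-Lipschitz, (11) yields

$$
|a_{n+1}/a_n-\lambda|\le\mathsf mC\varrho^n.
$$

Thus $\lambda\in[\mathsf b,\mathsf m]$, and $\lambda^{-n}a_n$ converges to some $A(\omega)\in(0,\infty)$. Part 1 follows with $W=A(1)\overline W$ and $\Lambda(\omega)=A(\omega)/A(1)$.

If $\omega$ has all moments, then Lemma 4, (11) and Hölder's inequality show that $\sum_n\|Y_n-\overline W\|_q<\infty$ for every $q$. This gives part 2. Part 3 follows from parts 1 and 3 of Lemma 5, and part 4 from the second bound of Proposition 7. ∎

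**Uniqueness of the fixed point.** Let $W_u$ be the copy of $W$ built from the block of $u$. By substitution,
$$\lambda W=f_{\mathsf G_\emptyset}(W_1,\dots,W_{N_\emptyset}).$$
Conversely, suppose that $\omega\ge0$ is non-zero and square-integrable, and that $X_1$ has the law of $\lambda'\omega$. Then $X_n$ has the law of $(\lambda')^n\omega$. Theorem 9 forces $\lambda'=\lambda$, and $\omega$ has the law of $\Lambda(\omega)W$.

## 5 Applications to growing random graphs

### 5.1 Substitution of all the edges

We prove Theorem 2. The convergence of $\lambda^{-n}D_n$ is Theorem 9 with $\omega=1$.

**Applying the gluing theorem.** Almost surely, for all $u\in\mathcal T$,

$$
\lambda^{-n}D_n(u)\to L_u=\lambda^{-|u|}W_u>0.
$$

The number of edges of a block is a Galton–Watson process with mean $\mathsf m>1$, finite variance and no extinction. Hence $\mathsf m^{-(n-|u|)}|\Gamma_n(u)|$ converges almost surely and in $L^2$ to a positive variable $\Xi_u$ of mean $1$. This gives

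$$
M_u=\mathsf m^{-|u|}\,\Xi_u/\Xi_\emptyset.
$$

Given $u\in\mathcal T$, the variable $\lambda^{|u|}\ell(u)$ has the law of $\ell(\emptyset)$, which has all moments by Theorem 9(2). For every $\varepsilon>0$,

$$
\mathbb P\Big(\max_{u\in\mathcal T_k}\ell(u)>\lambda^{-k}e^{\varepsilon k}\Big)\le\mathsf m^ke^{-\varepsilon qk}\,\mathbb E[\ell(\emptyset)^q].
$$

This is summable in $k$ when $q$ is large. By the Borel–Cantelli lemma, almost surely

$$
\delta_k\le\lambda^{-k}e^{o(k)}.\tag{12}
$$

So $\ell$ is non-explosive, and Theorem 3 gives the GHP convergence.

**Hausdorff dimension.** The sets $(K_u)_{u\in\mathcal T_k}$ cover $\mathcal G$. There are $O(\mathsf m^k)$ of them, and their diameters are at most $2\delta_k$. By (12), $\dim_{\mathrm H}\mathcal G\le\log\mathsf m/\log\lambda$.

For the lower bound, bias the law of the networks by $\Xi_\emptyset$, which does not change the null sets. Then sample a ray $(u_k)$ from $\nu$. We use the spine decomposition of [14]. At each generation, independently, the network $\mathsf G_{u_k}$ has the law of $\mathsf G$ biased by $N$, the child $u_{k+1}$ is uniform, and the blocks of the other children are independent with their original law.

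In particular, the variables $\Xi_{u_k}$ are identically distributed with finite mean. By the Borel–Cantelli lemma, $M_{u_k}\le\mathsf m^{-k}e^{o(k)}$.

Fix a value $g$ of $G_2$ of positive probability with at least three bridges. Let $e$ be a bridge that is neither the first nor the last one on a path between the poles. No endpoint of $e$ is a pole. Call an even integer $k$ *good* if:

- $\Gamma_{k+2}(u_k)=g$, and $u_{k+2}$ is its edge $e$;
- $W_v\ge1$ for all its other edges $v$.

These events are independent and have the same positive probability. So the ratio of consecutive good integers tends to $1$.

Let $k$ be good. The edges of $g$ other than $e$ separate the block of $u_{k+2}$ from the block of every $u\in\mathcal T_k\setminus\{u_k\}$. By substitution and the cut bound, followed by a passage to the limit,

$$
d(K_{u_{k+2}},K_u)\ge c\lambda^{-k},\qquad c=\lambda^{-2}/|g|.
$$

Hence the open ball of radius $c\lambda^{-k}$ around $x=\iota((u_k)_k)$ has $\mu$-mass at most $M_{u_k}$. Interpolating between good integers, we obtain for $\mu$-almost every $x$ that

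$$
\liminf_{\varepsilon\to0}\frac{\log\mu(B(x,\varepsilon))}{\log\varepsilon}\ge\frac{\log\mathsf m}{\log\lambda}.
$$

The mass distribution principle [7] gives the lower bound, and Theorem 2 is proved. ∎

### 5.2 The series-parallel graph

*Proof of Theorem 1.* Here $N=2$, $\mathsf b=2p$ and $\mathsf s=2(1-p)$. Also

$$
\phi(z)-z=(1-2p)\,z(1-z).
$$

So (H) holds for $1/2<p<1$, and Theorem 2 applies. Taking expectations in (1), and using $0<\psi(W_1,W_2)\le W_1$, gives $2p<\lambda\le1+p$. ∎

**The subcritical resistance.** Exchanging series and parallel substitutions replaces the resistance between the poles by its inverse. Let $0<p<1/2$, and let $\lambda$ be the constant for the resistance at parameter $1-p$. Then $\lambda^n$ times the resistance between the poles of $G_n$ converges almost surely to a positive, finite, non-constant limit.

**Random edge weights.** For $p>1/2$, Theorem 9 also covers first-passage percolation and random resistors. Independent, identically distributed, non-zero, square-integrable weights change the limit $W$ only by a deterministic factor.

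**Random walk.** Croydon [6, Theorem 1.2] proves the following. Suppose that compact resistance metric spaces with finite measures of full support converge, in the pointed GHP topology, to a space of the same kind. Then the associated Markov processes converge in law, after isometric embedding in a common space.

For $r=2$, our limit $d$ is a resistance metric on each $V_k$, hence on their union and on its completion [12, Section 2.3]. The measure $\mu$ has full support, because $\mu(K_u)\ge M_u>0$. Consider the simple random walk on $G_n$ started at the first pole, with jump rate $2(2\lambda)^n$. For $p>1/2$ and almost every realisation of the graphs, it converges in law to the process associated with $(\mathcal G,d,\mu)$.

### 5.3 Rémy's algorithm with cycles

Let $\mathsf R$ be a random network with a bounded number of edges. Define $\mathsf m_{\mathsf R},\mathsf b_{\mathsf R},\mathsf s_{\mathsf R}$ and $\phi_{\mathsf R}$ as in Section 1.2. Let $H_0$ be one edge. Obtain $H_{n+1}$ by substituting an independent copy of $\mathsf R$ for one uniformly chosen edge of $H_n$.

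**Theorem 10.** *Suppose that $\mathsf s_{\mathsf R}<1<\mathsf b_{\mathsf R}$ and that $\phi_{\mathsf R}(z)<z$ on $(0,1)$. Equip $H_n$ with either metric and with its normalised degree measure. There is $\beta\in(0,1]$ such that $H_n$, with distances multiplied by $n^{-\beta}$, converges almost surely in the GHP topology. The limit is compact and has Hausdorff dimension $1/\beta$.*

Rémy's algorithm is the case where $\mathsf R$ is a star with three edges and two of its leaves as poles. The model of [13, 16] is the case where $\mathsf R$ is the series-parallel rule. It satisfies the assumptions when series substitutions have probability greater than $1/2$.

*Proof.* Let every edge be substituted at rate $1$, and call $\Gamma_t$ the network at time $t$. Then $H_n=\Gamma_{T_n}$, where $T_n$ is the time of the $n$-th substitution. For $\tau>0$, the sequence $(\Gamma_{k\tau})_{k\ge0}$ is the model of Section 1.2 with rule $\Gamma_\tau$.

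*Checking (H).* An edge is a bridge exactly when its parent was a bridge and it is a bridge of the inserted network. The same holds for shortcuts. So the numbers of edges, bridges and shortcuts are Markov branching processes with bounded offspring. They have all moments, and their means at time $\tau$ are

$$
e^{(\mathsf m_{\mathsf R}-1)\tau},\qquad e^{(\mathsf b_{\mathsf R}-1)\tau}>1,\qquad e^{(\mathsf s_{\mathsf R}-1)\tau}\in(0,1).
$$

Conditioning on the first substitution shows that the connection probability $\phi_\tau$ of $\Gamma_\tau$ solves
$$\partial_\tau\phi_\tau=\phi_{\mathsf R}(\phi_\tau)-\phi_\tau,\qquad \phi_0(z)=z.$$
Hence $\phi_\tau(z)<z$ on $(0,1)$. Thus $\Gamma_\tau$ satisfies (H) for every $\tau>0$.

From now on $\mathsf G=\Gamma_1$, and $N,\mathsf m,\lambda,\Lambda,W$ refer to this rule. Put $D_t=f_{\Gamma_t}(\mathbf 1)$.

*Convergence of a block in continuous time.* For $\tau\in[0,1]$, the variable $D_{n+\tau}$ is $F_n$ evaluated at independent copies of $D_\tau$. Hence $\lambda^{-n}\mathbb ED_{n+\tau}\to\Lambda(D_\tau)\mathbb EW$.

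Fix an integer $q\ge1$. Theorem 9 for the rule $\Gamma_{1/q}$ gives $\mathbb ED_{k/q}\sim c_q\lambda_q^k$ for some constants $c_q,\lambda_q$. Restricting to multiples of $q$ shows that $\lambda_q=\lambda^{1/q}$ and $c_q=\mathbb EW$. Therefore

$$
\Lambda(D_\tau)=\lambda^\tau\qquad\text{for }\tau\in\{0,1/q,\dots,1-1/q\}.
$$

For such $\tau$, let $\omega^-$ and $\omega^+$ be the infimum and supremum of $D_t$ over $[\tau,\tau+1/q]$. These two variables and $D_\tau$ lie in $[1/N,N]$. So they belong to $\mathcal W_K$ for some $K$ independent of $\tau$ and $q$, and their means are bounded below.

They coincide unless a substitution occurs in the interval, which has probability at most $\mathsf m/q$. By Hölder's inequality, $\|\omega^+-\omega^-\|_2\le\|N\|_4(\mathsf m/q)^{1/4}$. Theorem 9(4) then gives

$$
|\log\Lambda(\omega^\pm)-\tau\log\lambda|\le Cq^{-1/4}.
$$

For $t\in[n+\tau,n+\tau+1/q]$, monotonicity places $D_t$ between the values of $F_n$ at the copies of $\omega^-$ and of $\omega^+$ built from the blocks of generation $n$. Apply Theorem 9(1) to these finitely many choices of weights, and then let $q\to\infty$. We obtain

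$$
\lambda^{-t}D_t\to W\qquad\text{almost surely as }t\to\infty.
$$

Moreover $\sup_t\lambda^{-t}D_t\le\sup_n\lambda^{-n}F_n((N_u)_{u\in\mathcal T_n})$, which has all moments by Theorem 9(2).

*Applying the gluing theorem.* The same conclusions hold in every block. The martingales $\mathsf m^{-(t-|u|)}|\Gamma_t(u)|$ converge to $\Xi_u$, and the proof of (12) applies unchanged. By Theorem 3,

$$
(\Gamma_t,\lambda^{-t}d_t,\mu_t)\to(\mathcal G,d,\mu)\qquad\text{almost surely},
$$

where $\mathcal G$ is the limit of Theorem 2 for the rule $\Gamma_1$.

Finally, the law of large numbers gives $|H_n|\sim(\mathsf m_{\mathsf R}-1)n$, and we also have $|H_n|\sim\Xi_\emptyset\mathsf m^{T_n}$. With $\beta=\log\lambda/\log\mathsf m$, it follows that

$$
n^{-\beta}\lambda^{T_n}\to\left(\frac{\mathsf m_{\mathsf R}-1}{\Xi_\emptyset}\right)^{\beta}.
$$

So the rescaled graphs $H_n$ converge to $\mathcal G$ with its distances multiplied by this positive factor. Its dimension is $1/\beta$ by Theorem 2. ∎

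## References

[1] A. Adhikari, J. Borga, T. Budzinski, W. Da Silva and D. Sénizergues. The longest increasing subsequence of Brownian separable permutons. Preprint, 2025.

[2] D. Aldous and A. Bandyopadhyay. A survey of max-type recursive distributional equations. *Ann. Appl. Probab.* 15, 2005.

[3] A. Auffinger and D. Cable. Pemantle's min-plus binary tree. Preprint, 2017.

[4] X. Chen, B. Derrida, T. Duquesne and Z. Shi. The distance on the slightly supercritical random series-parallel graph. Preprint.

[5] X. Chen, T. Duquesne and Z. Shi. Hipster random walks, random series-parallel graph and random homogeneous systems. Preprint, 2025.

[6] D. Croydon. Scaling limits of stochastic processes associated with resistance forms. *Ann. Inst. Henri Poincaré Probab. Stat.* 54, 2018.

[7] K. Falconer. *Fractal Geometry*, third edition. Wiley, 2014.

[8] M. Hairer and J. Mattingly. Yet another look at Harris' ergodic theorem for Markov chains. In *Seminar on Stochastic Analysis, Random Fields and Applications VI*, Birkhäuser, 2011.

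[9] B. Hambly and J. Jordan. A random hierarchical lattice: the series-parallel graph and its properties. *Adv. Appl. Probab.* 36, 2004.

[10] B. Hambly and T. Kumagai. Diffusion on the scaling limit of the critical percolation cluster in the diamond hierarchical lattice. *Comm. Math. Phys.* 295, 2010.

[11] M. Khristoforov, V. Kleptsyn and M. Triestino. Stationary random metrics on hierarchical graphs via (min,+)-type recursive distributional equations. *Comm. Math. Phys.* 345, 2016.

[12] J. Kigami. *Analysis on Fractals*. Cambridge University Press, 2001.

[13] M. Kuba and A. Panholzer. Combinatorial analysis of growth models for series-parallel networks. *Combin. Probab. Comput.* 28, 2019.

[14] R. Lyons, R. Pemantle and Y. Peres. Conceptual proofs of $L\log L$ criteria for mean behavior of branching processes. *Ann. Probab.* 23, 1995.

[15] R. Lyons and Y. Peres. *Probability on Trees and Networks*. Cambridge University Press, 2016.

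[16] H. Mahmoud. Some node degree properties of series-parallel graphs evolving under a stochastic growth model. *Probab. Engrg. Inform. Sci.* 27, 2013.

[17] P. Morfe. Analysis of a class of recursive distributional equations including the resistance of the series-parallel graph. Preprint, 2025.

[18] D. Sénizergues. Growing random graphs with a preferential attachment structure. arXiv:2002.09999, 2020.
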